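# Sharp Regret Bounds for LSVI-UCB in Linear MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** LSVI-UCB is the basic optimistic algorithm for linear Markov decision processes. Its known regret over $K$ episodes, with feature dimension $d$ and horizon $H$, is $\widetilde O(d^{3/2}H^2\sqrt K)$. This is a factor $\sqrt d$ above the optimal dependence on the dimension. We show that the number of actions $A$ decides whether the factor is real. Put $L=\min\{d,\log_2A\}$. With a smaller exploration bonus and no other change, the algorithm has regret $\widetilde O(dH^2\sqrt{LK})$ for every $K$. Conversely, when $H\ge L$ and $K$ exceeds a fixed polynomial in $dH$, every bonus multiplier incurs worst-case regret $\Omega(dH^2\sqrt{LK})$. The classical bound is therefore attained with exponentially many actions, and improves by nearly $\sqrt d$ with polynomially many. At a constant horizon we prove the lower bound $\Omega(d^{7/6}\sqrt K)$, so no multiplier is optimal in $d$ there either. The upper bound chains random sketches of the bonus matrix. The lower bound makes the algorithm store its own transition noise in its design matrix.

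## 1 Introduction

Optimistic reinforcement learning reuses its data. The same trajectories are used to build a value function and to estimate the expectation of that function at the next state. The regression target then depends on the regression noise, and confidence bounds for a fixed target no longer apply.

The standard model for this difficulty is the linear Markov decision process (MDP), and the standard algorithm is LSVI-UCB (Jin et al., 2020). It adds a bonus $\beta\|\phi\|_{\Lambda^{-1}}$ to a least-squares estimate, where $\phi$ is a feature vector and $\Lambda$ is the design matrix. For a fixed target, $\beta=\widetilde O(H\sqrt d)$ would suffice. The existing analysis takes a union bound over the $d^2$ entries of $\Lambda$ and needs $\beta=\widetilde O(Hd)$. The additional $\sqrt d$ passes to the regret. This leads to the question studied here:

> *Is the additional factor $\sqrt d$ a defect of the analysis of LSVI-UCB, or of the algorithm?*

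### 1.1 Prior art

Jin et al. (2020) proved the bound $\widetilde O(d^{3/2}H^2\sqrt K)$ and asked for the optimal dependence on $d$. The minimax lower bound is $\Omega(d\sqrt{H^3K})$ (Zhou et al., 2021).

Later work removed the factor $\sqrt d$ by changing the algorithm. ELEANOR has regret $\widetilde O(dH^2\sqrt K)$, but is not computationally efficient (Zanette et al., 2020). Building on Hu et al. (2022), He et al. (2023) and Agarwal et al. (2023) gave efficient algorithms with the minimax leading term. These algorithms use variance weights and auxiliary value functions to move the cost of the union bound into an additive term. The best resulting bound that we know is $\widetilde O(d\sqrt{H^3K}+d^5H^4)$, due to Zhao et al. (2026).

For LSVI-UCB itself, we know of no smaller worst-case upper bound and of no lower bound superlinear in $d$.

### 1.2 Our contributions

Write
$$L=\min\{d,\log_2A\},\qquad L_H=\min\{L,(H^2L)^{1/3}\}.$$
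Note that $L_H=L$ whenever $H\ge L$.

- **An upper bound.** With $\beta=\widetilde O(H\sqrt{dL})$, LSVI-UCB has regret $\widetilde O(dH^2\sqrt{LK})$ for all $K$ (Theorem 1). For $A=\mathrm{poly}(d)$, it thus matches the guarantee of ELEANOR in polynomial time.
- **A lower bound for every multiplier.** For large polynomial $K$, every $\beta>0$ incurs regret $\Omega(dH^2\sqrt{L_HK})$ on one of two fixed instances (Theorem 2). For $H\ge L$, this determines the worst-case regret in all four parameters up to logarithms.
- **A uniform confidence bound.** Theorem 1 follows from a self-normalized inequality of radius $\widetilde O(\sqrt{dL})$ that holds for all admissible value functions at once (Theorem 3). It also reduces the penalty needed by offline pessimistic value iteration (Corollary 2).

### 1.3 Other related works

**Sketching and chaining.** We combine two classical tools, chaining (Dudley, 1967) and the use of random projections to reduce the complexity of a function class (Arriaga and Vempala, 2006). Logarithmic dependence on the number of terms in a maximum also appears in multiple-instance learning (Sabato and Tishby, 2012).

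**Bias from adaptivity.** Lattimore (2023) showed that adaptive covariates can force a factor $\sqrt d$ in linear confidence bounds. Hamidi and Bayati (2020) used such a bias against linear Thompson sampling. Xu (2026) gave action sets on which LinUCB is not minimax optimal. In those results the regression target is fixed. Our lower bound concerns the second factor $\sqrt d$, which comes from a data-dependent target. It uses the familiar device of overfitting through a query that memorizes the sample; see Dwork et al. (2015) for background.

### 1.4 Organization and notation

**Paper organization.** Section 2 describes the model and the algorithm. Section 3 states the results. Section 4 presents the hard instance phase by phase, and Section 5 lists what remains open. All proofs are in the appendices.

**Notation.** The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and $\|x\|_\Lambda=\sqrt{x^\top\Lambda x}$. We write $[x]_{[a,b]}$ for $x$ clipped to $[a,b]$, and $[n]=\{1,\dots,n\}$. The letters $c,C$ denote positive absolute constants that may change between occurrences. The notation $\widetilde O$ hides logarithms of $d,H,K,1/\delta$, but never of $A$.

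## 2 Preliminaries

### 2.1 Episodic MDPs

An episodic MDP has a measurable state space, $A\ge2$ actions, kernels $P_h$ and deterministic rewards $r_h\in[0,1]$ for $h\in[H]$. Let $V_h^\pi$ be the value of a policy $\pi$, and let $V_h^\star,Q_h^\star$ be the optimal values.

There are $K\ge2$ episodes. As in Jin et al. (2020), an adversary picks the initial state $s_1^k$ of episode $k$; its choice may depend on earlier episodes. The learner follows a policy $\pi_k$ and produces a trajectory $(s_h^k,a_h^k)_h$. Its regret is
$$\mathrm{Reg}(K)=\sum_{k=1}^K\big(V_1^\star(s_1^k)-V_1^{\pi_k}(s_1^k)\big).$$

### 2.2 The LSVI-UCB algorithm

The learner knows a feature map $\phi$ with values in $\mathbb R^d$. Write $\phi_h^i=\phi(s_h^i,a_h^i)$ and $r_h^i=r_h(s_h^i,a_h^i)$. In episode $k$, the algorithm sets $V_{H+1}=0$ and computes, for $h=H,\dots,1$,
$$\Lambda_h=I+\sum_{i<k}\phi_h^i(\phi_h^i)^\top,\qquad w_h=\Lambda_h^{-1}\sum_{i<k}\phi_h^i\big(r_h^i+V_{h+1}(s_{h+1}^i)\big),$$
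$$Q_h=\min\big\{\langle w_h,\phi\rangle+\beta\|\phi\|_{\Lambda_h^{-1}},\,H\big\},\qquad V_h(s)=\max_aQ_h(s,a).$$
It then acts greedily with respect to $Q_h$. We call the first term of the minimum the *score* of an action. A superscript $k$ is added when the episode matters. The ridge parameter is $1$, as in the theorem of Jin et al. (2020).

## 3 Main results

### 3.1 Assumptions

**Assumption 1 (Linear MDP).** For each $h$ there are a vector $\theta_h$ and an $\mathbb R^d$-valued signed measure $\mu_h$ such that
$$r_h(s,a)=\langle\phi(s,a),\theta_h\rangle,\qquad P_h(\cdot\mid s,a)=\langle\phi(s,a),\mu_h(\cdot)\rangle .$$
Moreover $\|\phi\|\le1$, $\|\theta_h\|\le\sqrt d$, and $\|\int f\,d\mu_h\|\le\sqrt d$ whenever $|f|\le1$.

### 3.2 Main theorems: upper and lower bounds

**Theorem 1 (Upper bound).** *There is an absolute constant $C_1$ with the following property. Let $\delta\in(0,1)$, $\iota=\log(2dHK/\delta)$ and $\beta=C_1\iota^2H\sqrt{dL}$. Under Assumption 1, for any adversary and any tie-breaking rule, with probability at least $1-\delta$,*
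$$\mathrm{Reg}(K)\le C\iota^{5/2}\,dH^2\sqrt{LK}.$$

**Theorem 2 (Lower bound).** *Let $d,H\ge C$, $A\ge2$ and $K\ge(dH)^{18}$. There are a threshold $\beta_0\ge cH\sqrt{dL_H}$ and two MDPs satisfying Assumption 1, each with an adversary, such that the following hold.*

1. *On the first MDP, for every $0<\beta\le\beta_0$ and any tie-breaking rule, $\mathrm{Reg}(K)\ge K/(2d)$ with probability at least $0.6$.*
2. *On the second MDP, for every $\beta\ge\beta_0$, with ties broken by the smallest action index, $\mathrm{Reg}(K)\ge c\,dH^2\sqrt{L_HK}$.*

Part 2 needs some restriction on ties. For very large $\beta$ all $Q$-values equal $H$, and an unrestricted tie-breaking rule could implement any algorithm.

In the stated range, $K/(2d)\ge dH^2\sqrt{LK}$. Taking $\delta=1/K$ in Theorem 1 therefore gives the following.

**Corollary 1 (Optimally tuned LSVI-UCB).** *In the range of Theorem 2, with ties broken by the smallest index,*
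$$c\,dH^2\sqrt{L_HK}\ \le\ \inf_{\beta>0}\ \sup\ \mathbb E\,\mathrm{Reg}(K)\ \le\ C\,dH^2\sqrt{LK}\,\log^{5/2}(dHK),$$
*where the supremum is over linear MDPs and adversaries.*

**Many actions.** If $A\ge2^d$ and $H\ge d$, the optimally tuned regret is $\widetilde\Theta(d^{3/2}H^2\sqrt K)$. The bound of Jin et al. (2020) is then attained in each of $d$, $H$ and $K$. If $A\ge2^d$ and $H$ is a large constant, the regret is still $\Omega(d^{7/6}\sqrt K)$, whereas the minimax rate is linear in $d$.

**Few actions.** If $A=\mathrm{poly}(d)$, the optimally tuned regret is $\widetilde\Theta(dH^2\sqrt K)$ for all $H\ge C$. Ignoring logarithms, Theorem 1 improves on every polynomial-time bound in Section 1.1 when $d^2H^2\ll K\ll d^8H^4$. The regret becomes smaller than the trivial bound $HK$ after about $d^2H^2$ episodes, in place of $d^3H^2$.

### 3.3 Technical overview

**A uniform confidence bound.** For $\rho\ge1$, let $\mathcal F_\rho$ consist of the functions
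$$f(s)=\Big[\max_a\big\{\langle u,\phi(s,a)\rangle+\tau\|M\phi(s,a)\|\big\}\Big]_{[0,1]},$$
where $u\in\mathbb R^d$, $M\in\mathbb R^{d\times d}$, $\|u\|,\|M\|\le\rho$, and one of the following two conditions holds at all $(s,a)$:
$$\tau=1\ \text{ and }\ \langle u,\phi\rangle\ge-\tfrac12\|M\phi\|,\qquad\text{or}\qquad \tau=-1\ \text{ and }\ \langle u,\phi\rangle\le1+\tfrac12\|M\phi\|.\tag{1}$$
Condition (1) says that the linear term cannot cancel a large bonus.

**Theorem 3 (Uniform confidence bound).** *Let $(\mathcal G_i)$ be a filtration, and let $x_i\in\mathbb R^d$ be $\mathcal G_{i-1}$-measurable with $\|x_i\|\le1$. Let $s_i'$ be a $\mathcal G_i$-measurable state with conditional law $p_i$ given $\mathcal G_{i-1}$. Put*
$$\Lambda_n=I+\sum_{i\le n}x_ix_i^\top,\qquad S_n(f)=\sum_{i\le n}x_i\Big(f(s_i')-\int f\,dp_i\Big).$$
*With probability at least $1-\delta$, for all $n\le K$ and all $f\in\mathcal F_\rho$,*
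$$\|S_n(f)\|_{\Lambda_n^{-1}}\le C_0\sqrt{dL}\,\log^2(2dK\rho/\delta).$$

The proof replaces $M$ by a sketch with $\widetilde O(L/\gamma^2)$ rows. At most states, the sketch preserves all $A$ bonuses to relative error $\gamma$. By (1), this is an additive error $O(\gamma)$ after clipping. The sketch has $\widetilde O(dL/\gamma^2)$ parameters, so each scale $\gamma$ contributes $\widetilde O(\sqrt{dL})$ to the chaining sum.

The case $\tau=-1$ covers pessimistic value iteration (Y. Jin et al., 2021). That method performs the regressions of Section 2.2 once, on $K$ given trajectories, using
$$Q_h=\big[\langle w_h,\phi\rangle-\beta\|\phi\|_{\Lambda_h^{-1}}\big]_{[0,H-h+1]}.$$
It outputs the greedy policy $\hat\pi$. Its original analysis takes $\beta=\widetilde O(Hd)$.

**Corollary 2 (Offline learning).** *Suppose Assumption 1 holds and the trajectories are collected by any history-dependent rule. Take $\beta$ as in Theorem 1. With probability at least $1-\delta$, for all $s$,*
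$$V_1^\star(s)-V_1^{\hat\pi}(s)\le\tfrac32\beta\sum_{h=1}^H\mathbb E_{\pi^\star}\big[\|\phi(s_h,a_h)\|_{\Lambda_h^{-1}}\,\big|\,s_1=s\big].$$

**The lower bound.** Two features $p_+$ and $p_-$ lead to the same distribution of next states, and each is sampled $n\asymp dL_H$ times. The adversary then steers the learner's greedy choices so that $\Lambda_2$ records which states were reached from $p_-$. Those states receive larger bonuses. As a result, the estimate in the direction $p_+-p_-$ has a negative bias that exceeds its own bonus. An optimal action with this component is never played.

## 4 Evolution of the design matrix on the hard instance

This section constructs the first MDP of Theorem 2. It is convenient to use the features $\psi=2\phi$ with ridge matrix $4I$, which leaves all scores unchanged.

**Parameters.** Set
$$b=\max\{1,\lfloor10^{-9}L\rfloor\},\qquad \ell=8b,\qquad B=\Big\lfloor\frac d{40\ell}\Big\rfloor,\qquad R=\Big\lfloor\min\Big\{\ell,\frac{((H-2)^2\ell)^{1/3}}{100}\Big\}\Big\rfloor,$$
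$$n=\lfloor BRb/40\rfloor,\qquad \beta_0=H\sqrt n/50.$$
For $d,H\ge C$ we have
$$B\ge10^6,\qquad R\ge\max\{1,cL_H\},\qquad cdR\le n\le d^2.$$
In particular $\beta_0\ge cH\sqrt{dL_H}$, and $n$ exceeds any prescribed constant. Also set
$$W=800R,\qquad \alpha=\frac2{\sqrt W},\qquad \kappa=20\sqrt{\frac Wn},\qquad T=(dH)^6,\qquad N=4RT,\qquad \eta=\sqrt{\frac W{\ell T}}.$$
Then $\alpha,\kappa,\eta\le1$.

Fix a code $\chi:\{0,1\}^b\to\{\pm1\}^\ell$ whose words differ pairwise in at least $\ell/4$ positions (Lemma 4).

**Coordinates.** There are $B$ *banks*, each with $R$ *slots*. We use the following orthonormal vectors:

- a vector $g_t$ for each *track* $t$, where the tracks are a sink $0$ and the triples $(q,j,\pm1)$ with $q\in[B]$ and $j\in[\ell]$;
- vectors $o_m$ and $e_m$ for each slot $m$;
- a basis of an $\ell$-dimensional space $E_q$ for each bank $q$;
- three further vectors $p_+,p_-,z$.

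Their number is at most $5B\ell+4\le d/4$. For a slot $m$ in bank $q$ and a word $y\in\{0,1\}^b$, put $v_{m,y}=\alpha\chi(y)/\sqrt\ell\in E_q$. The span of all $e_m$ and all $E_q$ is called the *memory*.

**States.** The MDP is the same at every step. In the table, $q$ is the bank of the slot $m$.

| State | Actions | Feature $\psi$ | Next state |
|---|---|---|---|
| track $t$ | one | $g_t$ | track $t$ |
| door $m$ | one | $o_m$ | writer $m$ |
| writer $m$ | $y\in\{0,1\}^b$ | $\eta(e_m+v_{m,y})+\ell^{-1}\sum_jg_{(q,j,\chi_j(y))}$ | track $(q,j,\chi_j(y))$, with $j$ uniform |
| sampler $\pm$ | one | $p_\pm$ | a uniformly random reader |
| reader $(m,i)$, $i\in[b]$ | $y$ with $y_i=1$ | $\kappa(e_m-v_{m,y})+g_0$ | sink |
| test | safe | $g_0$ | sink |
| test | best | $g_0+p_+-p_-+z/\sqrt n$ | sink |

Since $2^b\le A$, we can pad each action set to size $A$ with duplicates. The reward is $\langle\psi,z\rangle$. Thus *best* earns $n^{-1/2}$ and everything else earns $0$.

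Assign to the coordinates $g_t,o_m,p_\pm$ the next-state laws shown for tracks, doors and samplers. Assign the zero measure to all other coordinates. Every row of the table is then linear in $\psi$. We have $\|\psi\|\le2$, and at most $d/4$ coordinates carry a probability measure. Hence $\phi=\psi/2$ satisfies Assumption 1.

The adversary starts episodes only at tracks, doors, samplers and the test state. Every episode is therefore on a track from step 3 onward. The *count* of a track is the number of past episodes that were on it at step 3. From now on, assume $0<\beta\le\beta_0$.

**Phase I: Sampling.** The adversary starts $N$ episodes at each track, and then $n$ episodes at each sampler. Call a reader *marked* if it was reached from sampler $-$. For each slot $m$, define $y^m\in\{0,1\}^b$ by setting $y_i^m=1$ exactly when reader $(m,i)$ is marked.

**Proposition 1.** *With probability at least $0.8$, both of the following hold.*

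- *At most $n/4$ episodes from sampler $+$ reach a marked reader.*
- *The readers of each bank are reached at most $n/(2\cdot10^5)$ times in total.*

**Phase II: Writing.** The adversary treats the slots one at a time, in order within each bank. Let $m$ be the $i$-th slot of bank $q$, and put $N_i=N+4(i-1)T$. Call the $\ell$ tracks $(q,j,\chi_j(y^m))$ *selected*.

The adversary starts episodes at the tracks of bank $q$ until the selected tracks have count at least $N_i$ and the other tracks have count at least $N_i+4T$. It then starts $\ell T$ episodes at door $m$.

Phases I and II together take at most $K_0=4d^2T$ episodes.

**Proposition 2.** *With probability at least $0.8$, for every slot $m$, the learner plays $y^m$ at every visit to writer $m$.*

The selected tracks have smaller counts, so they look more valuable. Their advantage accumulates over $H-2$ steps. This is the source of the dependence of $L_H$ on $H$.

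**Phase III: Removing the uncertainty of the tracks.** The adversary starts $N'=(dH)^{16}$ further episodes at each track. Put $\omega=20\beta/\sqrt n$.

**Proposition 3.** *On the events of Propositions 1 and 2, the following holds in every episode after Phase III, as long as "best" has not been played:*

- *$V_2\in[2.2\,\omega,\ 2.25\,\omega]$ at marked readers;*
- *$V_2\le2.02\,\omega$ at unmarked readers;*
- *$V_2\le0.002\,\omega$ at the sink.*

**Phase IV: Testing.** All remaining episodes start at the test state.

**Proposition 4.** *On the same events, the learner plays "safe" throughout Phase IV.*

## 5 Conclusion and future work

The cost of reusing data in LSVI-UCB is governed by the number of actions. It is only logarithmic for polynomially many actions, and it can be the full factor $\sqrt d$ for exponentially many.

Our bounds do not match when $H\ll\min\{d,\log A\}$. For example, at a constant horizon with $A=2^d$, the exponent of $d$ is only located between $7/6$ and $3/2$. The lower bound also uses history-dependent initial states, a multiplier that is constant across episodes, and a large polynomial number of episodes. We have not optimized its constants. It would be interesting to know whether the same rate is necessary with a fixed initial state.

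## Appendix A. Technical preparations

**Lemma 1 (Abbasi-Yadkori et al., 2011, Theorem 1 and Lemma 11).** *Let $x_i\in\mathbb R^d$ be predictable with $\|x_i\|^2\le\lambda$, and put $\Lambda_n=\lambda I+\sum_{i\le n}x_ix_i^\top$. Let $\xi_i$ be martingale differences, each conditionally supported in an interval of length $2\sigma$. With probability at least $1-\delta$, for all $n$,*
$$\Big\|\sum_{i\le n}x_i\xi_i\Big\|_{\Lambda_n^{-1}}^2\le\sigma^2\big(d\log(1+n)+2\log(1/\delta)\big).$$
*Moreover, one always has $\sum_{i\le n}\|x_i\|^2_{\Lambda_{i-1}^{-1}}\le2d\log(1+n)$.*

**Lemma 2 (Achlioptas, 2003).** *Let $\Pi\in\mathbb R^{m\times d}$ have independent entries uniform on $\{\pm m^{-1/2}\}$. For $0<\gamma\le1/2$ and every $v$,*
$$\mathbb P\big(\,\big|\|\Pi v\|-\|v\|\big|>\gamma\|v\|\,\big)\le2e^{-m\gamma^2/8}.$$

**Lemma 3 (Ridge regression).** *Let $\Lambda=\lambda I+\sum_ix_ix_i^\top$ and $w=\Lambda^{-1}\sum_ix_i(\langle x_i,\bar w\rangle+\xi_i)$. Then*
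$$\|w-\bar w\|_\Lambda\le\Big\|\sum_ix_i\xi_i\Big\|_{\Lambda^{-1}}+\sqrt\lambda\,\|\bar w\|,\qquad \Big\|\sum_ix_i\xi_i\Big\|^2_{\Lambda^{-1}}\le\sum_i\xi_i^2 .$$

*Proof.* The first bound follows from $w-\bar w=\Lambda^{-1}(\sum_ix_i\xi_i-\lambda\bar w)$. For the second, let $X$ have rows $x_i^\top$ and use $X\Lambda^{-1}X^\top\preceq I$. ∎

**Lemma 4 (Gilbert–Varshamov).** *There are $2^b$ words in $\{\pm1\}^{8b}$ at pairwise Hamming distance at least $2b$.*

*Proof.* By Hoeffding's inequality, a Hamming ball of radius $2b$ contains at most a fraction $e^{-b}$ of all words. Greedy selection therefore yields at least $e^b\ge2^b$ words. ∎

## Appendix B. Proof of Theorem 3

In this appendix, let $\iota=\log(2dK\rho/\delta)$ and $J=\lceil\log_2K\rceil$.

**Step 1: concentration on finite classes.** For $j\in[J]$, put
$$m_j=\begin{cases}d,&\text{if }\log_2A\ge d,\\ \lceil512\cdot4^j\log(4AKJ)\rceil,&\text{otherwise.}\end{cases}$$
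In both cases $m_j\le C4^jL\iota$.

Put $\varepsilon=2^{-J-2}/(dm_J)$. Let $\mathcal N_j$ consist of the functions
$$s\mapsto\Big[\max_a\{\langle u',\phi(s,a)\rangle\pm\|M'\phi(s,a)\|\}\Big]_{[0,1]},$$
where all entries of $u'\in\mathbb R^d$ and $M'\in\mathbb R^{m_j\times d}$ lie in $\varepsilon\mathbb Z\cap[-2d\rho,2d\rho]$. This grid has at most $e^{C\iota}$ points, so
$$\log|\mathcal N_j|\le C4^jdL\iota^2 .$$

Set $\mathcal N_0=\{0\}$. Let $\mathcal D_j$ consist of the differences $f'-f''$ with $f'\in\mathcal N_j$ and $f''\in\mathcal N_{j-1}$, clipped to $[-3\cdot2^{-j},3\cdot2^{-j}]$. These classes do not depend on the data.

Apply Lemma 1 with $\sigma=3\cdot2^{-j}$ and take a union bound. With probability at least $1-\delta$,
$$\|S_n(g)\|_{\Lambda_n^{-1}}\le C\iota\sqrt{dL}\qquad\text{for all }n\le K,\ j\in[J],\ g\in\mathcal D_j.\tag{2}$$
The rest of the proof is deterministic. Fix a realization satisfying (2), and fix $f\in\mathcal F_\rho$ with parameters $u,M,\tau$.

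**Step 2: approximation at each scale.** Define the measure $\nu=\sum_{i\le K}(\delta_{s_i'}+p_i)$, which has mass $2K$. We claim that for each $j\in[J]$ some $f_j\in\mathcal N_j$ satisfies
$$\nu\{s:|f_j(s)-f(s)|>2^{-j}\}\le1/J.\tag{3}$$

Put $\gamma=2^{-j-3}$. Call a state $s$ *good* for a matrix $\Pi\in\mathbb R^{m_j\times d}$ if, for every action $a$,
$$\big|\|\Pi M\phi(s,a)\|-\|M\phi(s,a)\|\big|\le\gamma\|M\phi(s,a)\|.$$
If $\log_2A\ge d$, take $\Pi=I$, so that every state is good. Otherwise draw $\Pi$ as in Lemma 2. A fixed state fails to be good with probability at most
$$2Ae^{-m_j\gamma^2/8}\le\frac1{2KJ}.$$
By averaging, there is a $\Pi$ whose bad states have $\nu$-measure at most $1/J$.

Consider a good state and an action, and put $t=\|M\phi\|$. We compare $\langle u,\phi\rangle+\tau t$ with $\langle u,\phi\rangle+\tau\|\Pi M\phi\|$.

- If $t\le4$, they differ by at most $4\gamma=2^{-j-1}$.
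- If $t>4$ and $\tau=1$, then by (1) both are at least $(\frac12-\gamma)t>1$.
- If $t>4$ and $\tau=-1$, then by (1) both are at most $1-(\frac12-\gamma)t<0$.

Clipping is $1$-Lipschitz and commutes with the maximum over actions. Hence replacing $M$ by $\Pi M$ changes $f$ by at most $2^{-j-1}$ at good states.

The entries of $\Pi M$ are at most $\sqrt d\,\rho$ in absolute value. Rounding $u$ and $\Pi M$ to the grid changes the function by at most
$$\varepsilon\big(\sqrt d+\sqrt{dm_j}\big)\le2^{-J-1}.$$
This proves (3).

**Step 3: chaining.** Set $f_0=0$, and let $g_j\in\mathcal D_j$ be the clipped difference $f_j-f_{j-1}$. Put $f_{\mathrm{rem}}=f-\sum_{j\le J}g_j$.

By (3), outside a set of $\nu$-measure at most $1$ we have $|f_j-f|\le2^{-j}$ for all $0\le j\le J$. At such states no clipping occurs, so $|f_{\mathrm{rem}}|=|f-f_J|\le1/K$. At every state $|f_{\mathrm{rem}}|\le4$. Since $\|x_i\|_{\Lambda_n^{-1}}\le1$,
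$$\|S_n(f_{\mathrm{rem}})\|_{\Lambda_n^{-1}}\le\int|f_{\mathrm{rem}}|\,d\nu\le6 .$$
Combining this with (2) gives
$$\|S_n(f)\|_{\Lambda_n^{-1}}\le CJ\iota\sqrt{dL}+6\le C_0\iota^2\sqrt{dL}.\qquad∎$$

## Appendix C. Proof of Theorem 1 and Corollary 2

**Step 1: the confidence event.** Put $\rho=2\sqrt K+\beta$. For each $h$, apply Theorem 3 to $x_i=\phi_h^i$ and $s_i'=s_{h+1}^i$, with failure probability $\delta/(2H)$. The logarithm in that theorem is at most $C(1+\log C_1)\iota$. If $C_1$ is large enough, the resulting event gives
$$H\|S_n(f)\|_{\Lambda_n^{-1}}+2H\sqrt d\le\beta/2$$
for all $h$, all $n\le K$ and all $f\in\mathcal F_\rho$. We work on this event.

Suppose that $V_{h+1}$ equals $H'f$ for some $f\in\mathcal F_\rho$ and $0\le H'\le H$. The vector $\bar w=\theta_h+\int V_{h+1}\,d\mu_h$ has norm at most $2H\sqrt d$. Lemma 3 gives $\|w_h-\bar w\|_{\Lambda_h}\le\beta/2$. Therefore
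$$\big|\langle w_h,\phi\rangle-(r_h+P_hV_{h+1})\big|\le\tfrac12\beta\|\phi\|_{\Lambda_h^{-1}}\qquad\text{at all }(s,a).\tag{4}$$

**Step 2: backward induction.** Fix an episode. We show that $V_h/H\in\mathcal F_\rho$ and $V_h\ge V_h^\star$ for all $h$. Both statements hold at $h=H+1$. Assume that they hold at $h+1$, so that (4) applies. Then
$$Q_h^\star\le\min\{r_h+P_hV_{h+1},H\}\le Q_h\le r_h+P_hV_{h+1}+\tfrac32\beta\|\phi\|_{\Lambda_h^{-1}}.\tag{5}$$
In particular $V_h^\star\le V_h\le H$, and so $V_h\ge0$.

Thus $V_h/H$ has the form required for $\mathcal F_\rho$, with
$$\tau=1,\qquad u=w_h/H,\qquad M=(\beta/H)\Lambda_h^{-1/2}.$$
We have $\|M\|\le\rho$. The second bound of Lemma 3 gives $\|w_h\|\le\|w_h\|_{\Lambda_h}\le(H+1)\sqrt K$, so $\|u\|\le\rho$. Finally, (4) and $r_h+P_hV_{h+1}\ge0$ imply condition (1). This closes the induction.

**Step 3: summing the regret.** This step follows Jin et al. (2020). Put
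$$D_h^k=[V_h^k]_{[0,H]}-V_h^{\pi_k},\qquad \zeta_h^k=(P_hD_{h+1}^k)(s_h^k,a_h^k)-D_{h+1}^k(s_{h+1}^k).$$
The $\zeta_h^k$ are martingale differences bounded by $2H$. On our event the clipping is inactive, and (5) gives
$$D_h^k(s_h^k)\le D_{h+1}^k(s_{h+1}^k)+\zeta_h^k+\tfrac32\beta\|\phi_h^k\|_{(\Lambda_h^k)^{-1}}.$$
Optimism gives $\mathrm{Reg}(K)\le\sum_kD_1^k(s_1^k)$. Apply Azuma's inequality with failure probability $\delta/2$, followed by Cauchy–Schwarz and the second part of Lemma 1. We obtain
$$\mathrm{Reg}(K)\le2H\sqrt{2HK\log(2/\delta)}+\tfrac32\beta H\sqrt{2dK\log(1+K)}.$$
This proves Theorem 1. ∎

**Proof of Corollary 2.** Put $H_h=H-h+1$. We show by backward induction that $V_h/H_h\in\mathcal F_\rho$ for $h\le H$, starting from $V_{H+1}=0$.

Given the statement at $h+1$, inequality (4) holds and $0\le r_h+P_hV_{h+1}\le H_h$. Take $\tau=-1$, $u=w_h/H_h$ and $M=(\beta/H_h)\Lambda_h^{-1/2}$. Then $\|u\|\le\sqrt K$ and $\|M\|\le\beta$, and (4) implies (1). This closes the induction.

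Inequality (4) also gives
$$0\le r_h+P_hV_{h+1}-Q_h\le\tfrac32\beta\|\phi\|_{\Lambda_h^{-1}}.$$
Iterating the left inequality along $\hat\pi$ shows that $V_1\le V_1^{\hat\pi}$. Iterating the right inequality along $\pi^\star$ bounds $V_1^\star-V_1$ by the stated sum. ∎

## Appendix D. Proof of Theorem 2

Throughout, $d$ and $H$ exceed a sufficiently large absolute constant. Sections D.1–D.5 use the features $\psi$ and the ridge matrix $4I$. There we have $\beta\le\beta_0\le dH$, and every observed reward is zero as long as "best" has not been played.

### D.1 Analysis of Phase I (proof of Proposition 1)

There are $BRb$ readers, so at most a fraction $n/(BRb)\le1/40$ of them is marked. The draws from sampler $+$ are independent of those from sampler $-$. By Markov's inequality, the first claim fails with probability at most $0.1$.

The number of visits to the readers of one bank is $\mathrm{Bin}(2n,1/B)$. Its mean is at most $2\cdot10^{-6}n$. By Chebyshev's inequality and a union bound, the second claim fails with probability at most
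$$B\cdot\frac{2n/B}{(3\cdot10^{-6}n)^2}\le0.1 .\qquad∎$$

### D.2 Analysis of Phase II (proof of Proposition 2)

**Step 1: values of the tracks.** At steps $h\ge3$, all observed features are among the $g_t$. A track with count $x$ therefore satisfies
$$V_h(t)=\min\Big\{\frac{x}{x+4}V_{h+1}(t)+\frac\beta{\sqrt{x+4}},\ H\Big\}.$$
After Phase I every count is at least $N\ge\beta^2$, so the cap at $H$ is inactive. Hence $V_3(t)=G(x)$, where
$$G(x)=\frac\beta{\sqrt{x+4}}\sum_{i=0}^{H-3}\Big(\frac x{x+4}\Big)^i,\qquad 1-\frac{4H}x\le\frac{\sqrt x\,G(x)}{(H-2)\beta}\le1.\tag{6}$$

Put $\bar w=\sum_tV_3(t)g_t$ and $\bar G=\max_tV_3(t)$. Step 2 of an episode is always at a track, a writer or a reader. For these states, $\langle\psi,g_t\rangle$ is the probability of moving to track $t$. The regression at step 2 therefore has the form in Lemma 3, with
$$\xi_i=\sum_tV_3(t)\big(\mathbf 1\{s_3^i=t\}-\langle\psi_2^i,g_t\rangle\big).\tag{7}$$

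**Step 2: two events.** First, apply Lemma 1 to the bracket in (7), for each track, with failure probability $1/(10d)$. Since $\bar G\le H\beta/\sqrt T$, with probability at least $0.9$ we have throughout Phase II
$$\|w_2-\bar w\|_{\Lambda_2}\le\bar G\Big(d\sqrt{d\log(1+K_0)+2\log(10d)}+2\sqrt d\Big)\le\beta.\tag{8}$$

Second, each visit to a writer draws an independent uniform index $j\in[\ell]$. By the Chernoff bound, with probability at least $1-BR\ell e^{-T/3}\ge0.9$, no index is drawn more than $2T$ times among the $\ell T$ visits to any one writer. We work on both events.

**Step 3: the learner's choice.** We use induction over the visits to writers. Consider the $i$-th slot $m$ of a bank, and suppose that all earlier choices were as claimed.

Before this slot was treated, every count in the bank was at most $N_i$. At the current visit, each selected track therefore has count $x\in[N_i,N_i+2T]$. Each other track of the bank has count $x'=N_i+4T$. Both counts lie in $[N,2N]$. By (6),
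$$G(x)-G(x')\ge(H-2)\beta\Big(\frac T{(2N)^{3/2}}-\frac{4H}{N^{3/2}}\Big)\ge\frac{(H-2)\beta}{32R^{3/2}\sqrt T}\ge\frac{31\beta}{\sqrt{\ell T}}.$$
The last inequality uses $R^{3/2}\le(H-2)\sqrt\ell/1000$.

Let $\psi_y$ be the feature of action $y$ at writer $m$. Fix $y\ne y^m$ and put $\Delta=\psi_{y^m}-\psi_y$. The two codewords differ in at least $\ell/4$ positions, so
$$\langle\bar w,\Delta\rangle\ge\frac{7\beta}{\sqrt{\ell T}}.$$

The episodes started at tracks give $\Lambda_2\succeq4I+N\sum_tg_tg_t^\top$. Hence
$$\|\Delta\|_{\Lambda_2^{-1}}\le\eta\alpha+\sqrt{\frac2{\ell N}}\le\frac3{\sqrt{\ell T}}.$$
By (8) and the triangle inequality for the bonus, the score of $y^m$ exceeds that of $y$ by at least
$$\langle\bar w,\Delta\rangle-2\beta\|\Delta\|_{\Lambda_2^{-1}}>0.$$
Every score at the writer is at most $\bar G+2\beta(\eta+N^{-1/2})<H$, so none is capped. The learner therefore plays $y^m$. ∎

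### D.3 Analysis of Phase III (proof of Proposition 3)

**Step 1: the ideal memory matrix.** Write $v_m=v_{m,y^m}$, and let $P_E$ be the projection onto $\bigoplus_qE_q$. Since $\eta^2\ell T=W$, the writes and part of the ridge contribute the following operator on the memory:
$$\Gamma_0=4P_E+W\sum_m(e_m+v_m)(e_m+v_m)^\top .$$
The vectors $e_m+v_m$, together with orthonormal bases of the $E_q$, form a basis of the memory. Expanding in this basis gives, for $v\in\bigoplus_qE_q$,
$$\Big\|\sum_mu_me_m+v\Big\|^2_{\Gamma_0^{-1}}=\frac{\|u\|^2}W+\frac14\Big\|v-\sum_mu_mv_m\Big\|^2.\tag{9}$$

Let $x_{m,y}=\kappa(e_m-v_{m,y})$ be the memory part of a reader's feature. By (9),
$$\|x_{m,y}\|^2_{\Gamma_0^{-1}}=\frac{400}n\Big(3+\frac{2\langle\chi(y),\chi(y^m)\rangle}\ell\Big)\quad\begin{cases}=2000/n,&y=y^m,\\ \le1600/n,&y\ne y^m.\end{cases}\tag{10}$$

**Step 2: the actual memory matrix.** Let $\Gamma$ be the compression of $\Lambda_2$ to the memory. It equals $\Gamma_0$ plus two terms: the remaining ridge $4\sum_me_me_m^\top$, and the contribution of the Phase I visits to readers. All three are block diagonal over banks.

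For the ridge term, (9) gives
$$\Big\|\sum_mu_me_m\Big\|^2_{\Gamma_0^{-1}}\le\frac{1+R}W\|u\|^2\le\frac{\|u\|^2}{400}.$$
Hence this term is at most $0.01\,\Gamma_0$.

For the readers, conjugate their contribution by $\Gamma_0^{-1/2}$. By (10) and Proposition 1, its trace within each bank is at most
$$\frac n{2\cdot10^5}\cdot\frac{2000}n=0.01.$$
This holds whichever actions were played at the readers. We conclude that
$$\Gamma_0\preceq\Gamma\preceq1.02\,\Gamma_0.\tag{11}$$

**Step 3: separating memory from tracks.** Each feature observed at step 2 has the form $x+g$, where $x$ lies in the memory, $g$ lies in the span of the $g_t$, and $\|g\|\le1$. At most $K_0$ of these features have $x\ne0$. For them we use
$$0.99\,xx^\top-99\,gg^\top\preceq(x+g)(x+g)^\top\preceq1.01\,xx^\top+101\,gg^\top .$$
Phase III adds $N'\sum_tg_tg_t^\top$, and $N'\ge198K_0$. On the direct sum of the memory and the track space, it follows that
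$$0.99\,\Gamma\oplus\tfrac12N'I\ \preceq\ \Lambda_2\ \preceq\ 1.01\,\Gamma\oplus\Theta$$
for some positive definite $\Theta$. The remaining coordinates form a separate block of $\Lambda_2$. Together with (10) and (11), this yields
$$\beta\|x_{m,y}\|_{\Lambda_2^{-1}}\ \begin{cases}\in[2.203\,\omega,\ 2.248\,\omega],&y=y^m,\\ \le2.011\,\omega,&y\ne y^m,\end{cases}\tag{12}$$
and $\|g_0\|_{\Lambda_2^{-1}}\le\sqrt{2/N'}$.

**Step 4: the linear term.** After Phase III we have $\bar G\le H\beta/\sqrt{N'}$. The noise (7) is nonzero only for visits to writers, and there $|\xi_i|\le\bar G$. Lemma 3 gives
$$\|w_2-\bar w\|_{\Lambda_2}\le\bar G\big(\sqrt{K_0}+2\sqrt d\big).$$

Let $\psi$ be a feature of a reader or of the sink. Then $\langle\bar w,\psi\rangle=V_3(0)\in[0,\bar G]$ and $\|\psi\|_{\Lambda_2^{-1}}\le1$. Therefore
$$|\langle w_2,\psi\rangle|+\beta\|g_0\|_{\Lambda_2^{-1}}\le\bar G\big(1+\sqrt{K_0}+2\sqrt d\big)+\beta\sqrt{2/N'}\le0.002\,\omega,$$
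where we used $\omega\ge20\beta/d$. This proves the claim for the sink. It also shows that each score at a reader is within $0.002\,\omega$ of the corresponding quantity in (12).

The action $y^m$ is available at reader $(m,i)$ exactly when that reader is marked. Finally, $\beta\le\beta_0$ gives $2.25\,\omega\le0.9H$, so no score is capped. The claims for the readers follow. ∎

### D.4 Analysis of Phase IV (proof of Proposition 4)

Suppose that "best" has not yet been played. Every feature observed at step 1 is then a coordinate vector, so $\Lambda_1$ is diagonal. The coordinate $z$ has not been observed.

Let $\bar V_\pm$ be the average of $V_2$ over the $n$ readers reached from sampler $\pm$. Then
$$\langle w_1,p_\pm\rangle=\frac n{n+4}\bar V_\pm,\qquad\langle w_1,z\rangle=0.$$
Propositions 1 and 3 give
$$\bar V_-\ge2.2\,\omega,\qquad\bar V_+\le\big(\tfrac34\cdot2.02+\tfrac14\cdot2.25\big)\omega\le2.08\,\omega.$$
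The score of "best" minus the score of "safe" is therefore at most
$$-\frac n{n+4}\cdot0.12\,\omega+\beta\sqrt{\frac2{n+4}+\frac1{4n}}\ \le\ -\frac{2\beta}{\sqrt n}+\frac{1.5\,\beta}{\sqrt n}\ <\ 0.$$
The score of "safe" is at most $0.002\,\omega+\beta/\sqrt{N'}<H$, so it is not capped. The learner plays "safe", and the claim follows by induction over episodes. ∎

### D.5 Proof of part 1

The events of Propositions 1 and 2 hold together with probability at least $0.6$. Phases I–III take at most $(dH)^{17}\le K/2$ episodes. Each Phase IV episode has regret $n^{-1/2}\ge1/d$, and every other episode has nonnegative regret. Hence $\mathrm{Reg}(K)\ge K/(2d)$. ∎

### D.6 Proof of part 2

We return to the features $\phi$ and the ridge matrix $I$. Put
$$D=\lfloor d/2\rfloor,\qquad K'=\lfloor K/D\rfloor,\qquad \epsilon=\beta_0/\sqrt{K'}\le1.$$
The MDP has $D$ absorbing states. In each state, action 1 earns $0$ and action 2 earns $\epsilon$. All further actions duplicate action 1. The $2D$ distinct state–action pairs have distinct coordinate vectors as features, so Assumption 1 holds. The adversary cycles through the states, and we consider only the first $DK'$ episodes.

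Fix a state $s$ and a step $h$. Let $n_1,n_2$ be the current counts of the two actions, and put $V=V_{h+1}(s)\in[0,H]$. The two scores are
$$\frac{n_1}{n_1+1}V+\frac\beta{\sqrt{n_1+1}}\qquad\text{and}\qquad\frac{n_2}{n_2+1}(\epsilon+V)+\frac\beta{\sqrt{n_2+1}}.$$
By the tie-breaking rule, action 2 is played only if its score is strictly larger. Since $\beta\ge\beta_0\ge4H$, this requires
$$\frac{3\beta}{4\sqrt{n_1+1}}<\frac\beta{\sqrt{K'}}+\frac\beta{\sqrt{n_2+1}}.$$

Suppose that action 2 is played more than $K'/2$ times at $(s,h)$. At its last play we have $n_2+1\ge K'/2$, and the last display gives $n_1+1>0.096K'$. Otherwise, action 1 is played at least $K'/2$ times. In either case, action 1 is played at least $K'/12$ times at $(s,h)$.

The transitions are deterministic, so the regret is $\epsilon$ times the number of plays of action 1. Summing over states and steps gives
$$\mathrm{Reg}(K)\ge\frac{DH\epsilon K'}{12}\ge cH\beta_0\sqrt{dK}\ge c\,dH^2\sqrt{L_HK}.\qquad∎$$
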